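\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}

\newcommand{\DR}{\mathsf{DR}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathcal{H}om}

\title{The double ramification cycle\\ on the stack of vector bundles}
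\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\DR_{g,r}$ be the class of the closure of the locus of trivial bundles in the universal stack of rank $r$ vector bundles on curves of genus $g$. For $r=1$, the class is the universal double ramification cycle and is given by Pixton's formula. We prove that no such formula exists in any rank $r\geq 3$: for $g=11$, $g=12$, and all $g\geq 15$, the class $\DR_{g,r}$ is not tautological, even in cohomology and even after restriction to nonsingular curves. The proof extracts the classes of bielliptic loci from the equivariant multiplicity of the closure along a Harder-Narasimhan stratum.

Over nonsingular curves, the bound on the rank is sharp. In rank 2, we determine the closure and calculate its class by an explicit tautological formula in every genus $g\geq2$.
\end{abstract}

\tableofcontents
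\setcounter{section}{-1}
\parskip=4pt

\section{Introduction}

\subsection{Double ramification cycles}

Let $\mathcal L$ be a line bundle of degree $0$ on a family of curves of genus $g$. The double ramification cycle is a codimension $g$ class on the base which represents the condition
$$\mathcal L|_C\simeq \cO_C\,.$$
Eliashberg asked for a formula when $\mathcal L=\cO(\sum a_ip_i)$ on $\overline{\M}_{g,n}$. The class was shown to be tautological in \cite{FP}, and the formula conjectured by Pixton was proven in \cite{JPPZ}.

The definitive form of the answer is the main theorem of \cite{BHPSS}. In the Picard stack of prestable curves with degree $0$ line bundles, take the closure of the locus where the line bundle is trivial. The fundamental class of the closure is Pixton's sum over graphs, and the double ramification cycles of all families are pulled back from it. The cycles for the simultaneous triviality of several line bundles on $\overline{\M}_{g,n}$ are also tautological \cite{HS,MR}. In all of these results, the structure group is a torus.

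\subsection{Vector bundles}

We study the structure group $\mathrm{GL}_r$. Let $g\geq 2$, and let $\mathfrak V_{g,r}$ be the stack of pairs $(C,E)$, where $C$ is a prestable curve of genus $g$ and $E$ is a vector bundle of rank $r$ and degree $0$. Let
$$\V_{g,r}\subset \mathfrak V_{g,r}$$
be the open substack where $C$ is nonsingular. Both stacks are smooth, and the locus where $E\simeq\cO_C^r$ is irreducible of codimension $r^2g$. The {\em double ramification cycle of rank $r$} is the class of the closure of this locus in $\mathfrak V_{g,r}$. For $r=1$, we recover the definition of \cite[Section 3.2]{BHPSS}. Our results concern the restriction to nonsingular curves,
$$\DR_{g,r}=[\Z_{g,r}]\in \CH^{r^2g}(\V_{g,r})\,,$$
where $\Z_{g,r}\subset\V_{g,r}$ is the reduced closure.

For $r\geq 2$, the trivial bundle has nontrivial limits even on a nonsingular curve. For example, a base point free pencil in a line bundle $A$ yields a degeneration of $\cO_C^2$ to $A\oplus A^{-1}$. The limits of $\cO_C^2$ on a fixed curve were studied by Beauville \cite{Be}, who classified them when $C$ is general or hyperelliptic.

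\subsection{Tautological classes}\label{taut}

Let $\pi$ be the universal curve over $\V_{g,r}$, let $\E$ be the universal bundle, and let $K=c_1(\omega_\pi)$. The {\em tautological ring} of $\V_{g,r}$ is the $\mathbb Q$-subalgebra of $\CH^*(\V_{g,r})$ generated by the twisted $\kappa$ classes
\begin{equation}\label{kappa}
\pi_*\big(K^{a}\,c_1(\E)^{b_1}\cdots c_r(\E)^{b_r}\big)\,.
\end{equation}
See \cite{GS,Sa} for recent work on such classes. A cohomology class is tautological if it is the image of a tautological Chow class.

A formula of Pixton's type on $\mathfrak V_{g,r}$ is a sum over prestable graphs with the classes \eqref{kappa} at the vertices and with $\psi$ classes and Chern classes of $\E$ at the half-edges. Every such sum restricts to a tautological class on $\V_{g,r}$. The first step in Eliashberg's problem for $\mathrm{GL}_r$ is therefore the following.

\begin{question}
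For which ranks $r$ is $\DR_{g,r}$ tautological in every genus?
\end{question}

We give a complete answer: exactly for $r\leq 2$.

The difficulty lies in the unstable locus. Let
$$\mathsf c=1+\mathsf c_1+\mathsf c_2+\cdots=c(-R\pi_*\E)\,.$$
These classes are tautological by Grothendieck-Riemann-Roch, as are the Chern classes $\lambda_i$ of the Hodge bundle $\mathbb E$. A semistable bundle of rank $r$ and degree $0$ is trivial if and only if it has $r$ independent sections. So, on the semistable locus, $\DR_{g,r}$ is simply the Thom-Porteous determinant $\det(\mathsf c_{rg+j-i})_{1\leq i,j\leq r}$.

\subsection{Calculation in rank 2}

Consider the tautological divisor classes
$$\theta=-\frac12\,\pi_*\big(c_1(\E)^2\big)\,,\qquad \xi=\frac{1}{2g-2}\,\pi_*\big(K\,c_1(\E)\big)\,.$$
Let $h$ be a variable of degree $1$. We define tautological classes $\mathsf P_j$ of codimension $g-j$ by
\begin{equation}\label{Pj}
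\sum_{j=0}^g \mathsf P_j\,h^j=\left[\frac{(1-h)\,\mathsf c}{\sum_{i=0}^g(-1)^i\lambda_i\,(1+\xi+h)^{g-i}}\right]_g\,,
\end{equation}
where the bracket denotes the part of total degree $g$.

\begin{theorem}\label{two}
Let $g\geq 2$. A pair $(C,E)\in\V_{g,2}$ lies in $\Z_{g,2}$ if and only if $\det E\simeq\cO_C$ and $h^0(C,E)\geq 2$. The class of $\Z_{g,2}$ is
$$\DR_{g,2}=\frac{\theta^g}{g!}\,\sum_{j=0}^g \mathsf P_j\,\mathsf c_{2g+j}\ \in\CH^{4g}(\V_{g,2})\,.$$
\end{theorem}

\subsection{Rank at least 3}\label{introthree}

Our main result is the following.

\begin{theorem}\label{main}
Let $r\geq 3$, and let $g=11$, $g=12$, or $g\geq 15$. Then
$$\DR_{g,r}\in H^{2r^2g}(\V_{g,r},\mathbb Q)$$
is not tautological. In particular, the double ramification cycle of rank $r$ on $\mathfrak V_{g,r}$ is not given by a formula of Pixton's type, either in Chow or in cohomology.
\end{theorem}

The obstruction comes from bielliptic curves. Bielliptic loci provided the first non-tautological algebraic classes on the moduli spaces of curves \cite{GP,vZ}, and we will use the stronger results of \cite{ACC}. Our task is to show that $\DR_{g,r}$ determines these classes.

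Let $\M_g^\circ\subset\M_g$ be the open substack of curves of gonality at least $4$. Let $\F\to\M_g^\circ$ be the smooth stack of tuples $(C,L,N,M)$, where
\begin{enumerate}
\item[$\bullet$] $L$ is a line bundle of degree $6$,
\item[$\bullet$] $N$ is semistable of rank $r-3$ and degree $0$,
\item[$\bullet$] $M$ is semistable of rank $2$ and degree $-6$.
\end{enumerate}
For a globally generated line bundle $L$, let
$$M_L=\ker\big(H^0(L)\otimes\cO_C\to L\big)\,.$$
Let $\T\subset\F$ be the locus where $L$ is pulled back via a double cover $C\to C_0$ of a curve of genus $1$, the bundle $N$ is trivial, and $M\simeq M_L$. Fix $l>r^2g$, and let $u$ be the hyperplane class of $\PP^l$. The bundle
$$\big(L\otimes\cO_{\PP^l}(1)\big)\ \oplus\ N\ \oplus\ \big(M\otimes \cO_{\PP^l}(-1)\big)$$
defines a morphism $\varphi:\F\times\PP^l\to\V_{g,r}$.

\begin{theorem}\label{lead}
Let $r\geq 3$ and $g\geq 11$. The locus $\T\subset \F$ is closed and irreducible. There exist an integer $k\geq 0$ and a rational number $c\neq 0$ such that
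$$\varphi^*\DR_{g,r}=c\,[\T]\,u^k+\text{\rm terms of lower degree in }u\,.$$
\end{theorem}

The substance of Theorem \ref{lead} is the nonvanishing of $c$. The scaling action on the deformations of $L\oplus N\oplus M$ has weights of both signs, so equivariant multiplicities can vanish in general.

Two matters are not decided here: the cases $g\leq 10$ and $g=13,14$ in rank $r\geq 3$, and the extension of the formula of Theorem \ref{two} over singular curves.

\section{Conventions and the plan}

\subsection{Chow groups}

We work over $\mathbb C$, with $\mathbb Q$-coefficients. Projective bundles parameterize lines. The quasi-compact open substacks of $\V_{g,r}$ are smooth quotient stacks and have Chow groups in the sense of \cite{EG}. The group $\CH^i(\V_{g,r})$ is the inverse limit over these open substacks. As in \cite[Section 2]{BHPSS}, we study a universal class through its pullbacks to families.

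Let $f:\mathcal Y\to\mathcal Y'$ be a representable morphism of smooth quotient stacks, and let $\mathcal W\subset\mathcal Y'$ be closed. There is a refined pullback
$$f^!:\CH_*(\mathcal W)\to\CH_*(f^{-1}\mathcal W)\,.$$
The properties of \cite[Chapter 6]{Fu} (functoriality, excess intersection, and compatibility with Chern classes and flat pullback) hold by finite dimensional approximation.

\subsection{Basics}\label{basics}

The locus of trivial bundles is a locally closed substack
$$\Z^\circ_{g,r}=\M_g\times B\mathrm{GL}_r\subset\V_{g,r}$$
with normal bundle $\mathbb E^\vee\otimes\mathrm{End}(\pi_*\E)$. For a semistable bundle $N$ of rank $s$ and degree $0$, the subsheaf generated by global sections has degree at most $0$ and is therefore trivial. Hence
\begin{equation}\label{ss}
h^0(N)\leq s\,,\ \text{ with equality if and only if } N\simeq\cO_C^s\,.
\end{equation}

Let $\C^n$ be the $n$th fibre power of the universal curve over $\M_g$. The tautological ring of $\C^n$ is generated by the $\kappa$ classes, the cotangent classes $K_i$, and the diagonals. These rings are preserved by pullback and pushforward along the projections \cite{Lo}, and they restrict to tautological classes on $\M_{g,n}\subset\C^n$.

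\subsection{Bielliptic and trigonal curves}\label{inputs}

Let $g\geq 11$. By the Castelnuovo-Severi inequality, a bielliptic curve of genus $g$ has a unique bielliptic involution and has gonality $4$. The bielliptic locus $\B\subset\M_g$ is a smooth irreducible closed substack contained in $\M_g^\circ$. Let
$$\Gamma\subset\C^2$$
be the graph of the bielliptic involution over $\B$. We require two results from the literature.

\begin{enumerate}
\item[(A)] The class $[\B]\in H^*(\M_g)$ is not tautological if $g=12$ or if $g\geq 16$ is even. The restriction of $[\Gamma]$ to $H^*(\M_{g,2})$ is not tautological if $g=11$ or if $g\geq 15$ is odd. These are the cases $h=1$ and $m=0,1$ of \cite[Theorem B]{ACC}, combined with the nonvanishing of $H^{j,0}(\overline{\M}_{1,j})$ for odd $j\geq 11$, $j\neq 13$, recalled in \cite[Section 2]{ACC}. The cases $g=11,12$ are due to van Zelm \cite{vZ}.
\item[(B)] For $n\leq 2$, every class in $\CH^*(\M_{g,n})$ supported on the locus of curves of gonality at most $3$ is tautological \cite{CL}.
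\end{enumerate}

\subsection{Plan of the paper}

Theorem \ref{two} is proven in Section \ref{sec2}, which is independent of the rest of the paper. In Section \ref{sec3}, we describe $\Z_{g,r}$ near the Harder-Narasimhan stratum associated to $\F$ and prove Theorem \ref{lead}. In order to integrate over the bundle $M$, we need a proper family of semistable bundles of rank 2 with tautological pushforwards. Such a family is obtained in Section \ref{sec4} from the work of Thaddeus. Section \ref{sec5} contains the proof of Theorem \ref{main}.

\section{Rank 2}\label{sec2}

\subsection{Overview}

Let $\V'\subset\V_{g,2}$ be the locus where $\det E$ is trivial. The determinant morphism $\V_{g,2}\to\V_{g,1}$ is smooth. So $\V'$ is smooth of dimension $6g-7$, and the rank 1 formula over nonsingular curves \cite[Section 0.7]{BHPSS} yields
\begin{equation}\label{det}
[\V']=\frac{\theta^g}{g!}\,.
\end{equation}
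On $\V'$, we have $\det\E=\pi^*\Lambda$ for a line bundle $\Lambda$ with $c_1(\Lambda)=\xi$.

The condition $h^0(E)\geq 2$ has expected codimension $4g$ in $\V'$, while $\Z_{g,2}$ has codimension $3g$. After choosing a section of $E$, as in Laumon's spaces of quasi-flags \cite{La}, we remove the excess by a quotient of the obstruction space, in the manner of the cosections of \cite{KL}. We work throughout on a quasi-compact open substack of $\V_{g,2}$.

\subsection{A dimension count}

\begin{lemma}\label{count}
Fix a nonsingular curve $C$ of genus $g$ and a line bundle $A$ of degree $d$. The stack of pairs $(E,\,A\hookrightarrow E)$, where $E$ has rank 2 and trivial determinant and $A\hookrightarrow E$ is an injection of sheaves, has dimension at most $g-2-2d$.
\end{lemma}

\begin{proof}
Stratify by the degree $i$ of the divisor $D$ of zeros of $A\to E$. A point of a stratum consists of $D$, a line bundle $Q$ isomorphic to $A(D)^{-1}$, and an extension of $Q$ by $A(D)$. These data contribute $i$, $-1$, and $-\chi(A^2(2D))$ to the dimension. The sum is $g-2-2d-i$.
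\end{proof}

\subsection{Proof of Theorem \ref{two}}

Represent $R\pi_*\E$ on $\V'$ by a complex of vector bundles $W^0\to W^1$ of ranks $w$ and $w+2g-2$. Let $\ell\subset W^0$ be the tautological line on $p:\PP(W^0)\to\V'$, and let $h=c_1(\ell^\vee)$. The zero scheme $\cP$ of $\ell\to W^1$ parameterizes triples
$$(C,\ E,\ \ell\subset H^0(E))\,.$$
The expected dimension of $\cP$ is $4g-6$. By Lemma \ref{count} for $A=\ell\otimes\cO_C$, the dimension is at most $(3g-3)-1+(g-2)=4g-6$. Hence $\cP$ is a local complete intersection, and
\begin{equation}\label{segre}
p_*\big(h^j\cap[\cP]\big)=\mathsf c_{2g-1+j}\cap[\V']\,.
\end{equation}

On the curve over $\cP$, the wedge product with the section is a map $\E\to\pi^*(\Lambda\otimes\ell^\vee)$ with torsion cokernel on every fibre. We obtain a surjection
$$W^1\to R^1\pi_*\E\to\mathbb E^\vee\otimes\Lambda\otimes\ell^\vee\,.$$
The kernel $W'$ has rank $w+g-2$ and contains the image of $W^0$. Let $\widetilde\Z\subset\cP$ be the degeneracy scheme where
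$$W^0/\ell\to W'$$
is not injective. The points of $\widetilde\Z$ are the triples with $h^0(E)\geq 2$. The expected codimension is $g$, so every component of $\widetilde\Z$ has dimension at least $3g-6$.

Near a point where $E$ is trivial, the kernel of $W^0\to W^1$ on $\widetilde\Z$ is a subbundle $V$ of rank 2, and $\pi^*V\to\E$ is an isomorphism. So the locus where $E$ is trivial is open in $\widetilde\Z$ and is, as a stack, a $\PP^1$-bundle over $\Z^\circ_{g,2}$. In particular, the locus is reduced and irreducible of dimension $3g-6$.

At a point of $\widetilde\Z$ where $E$ is not trivial, choose a 2-dimensional space $\ell\subset V\subset H^0(E)$. The wedge product of two sections of $E$ is a constant and must vanish. Thus $V$ generates a line bundle $A\hookrightarrow E$, of some degree $d$, in which $V$ is a base point free pencil. By the Riemann existence theorem, the stack of triples $(C,A,V)$ has dimension at most
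$$(2g+2d-2)-\dim \mathrm{GL}_2=2g+2d-6\,.$$
By Lemma \ref{count}, the locus in $\widetilde\Z$ where $E$ is not trivial has dimension at most
$$(2g+2d-6)+(g-2-2d)+1=3g-7\,,$$
where the last summand accounts for $\ell$.

We conclude that $\widetilde\Z$ is irreducible, generically reduced, and of the expected dimension. Its image under the proper map $p$ is therefore $\Z_{g,2}$, which proves the first assertion. Moreover,
$$[\Z_{g,2}]=p_*\big(h\cap[\widetilde\Z]\big)\,.$$
Since $\cP$ is Cohen-Macaulay, the Thom-Porteous formula \cite[Theorem 14.4]{Fu} gives
$$[\widetilde\Z]=c_g\big(-R\pi_*\E+\ell-\mathbb E^\vee\otimes\Lambda\otimes\ell^\vee\big)\cap[\cP]=\sum_{j=0}^g\mathsf P_j\,h^j\cap[\cP]\,.$$
The formula for $\DR_{g,2}$ now follows from \eqref{det} and \eqref{segre}. \qed

\section{Limits of the trivial bundle}\label{sec3}

\subsection{Overview}

Fix $r\geq 3$ and $g\geq 11$, and write $\Z=\Z_{g,r}$. Let $\cS\subset\V_{g,r}$ be the Harder-Narasimhan stratum of pairs $(C,E)$ with $C\in\M_g^\circ$ whose successive quotients $(L,N,M)$ define a point of $\F$. For $r=3$, the middle term is absent.

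We will show that, near $\cS$, the nontrivial bundles in $\Z$ form a Cartier divisor which is contained in $\cS$. The weights normal to $\cS$ are all negative, and the weights along the fibres of $\cS\to\F$ are all positive. The multiplicity of the divisor is then nonzero by positivity, and Theorem \ref{lead} follows.

\subsection{Nets of degree 6}

\begin{lemma}\label{nets}
Let $C\in\M_g^\circ$, and let $L$ be a line bundle of degree $6$. Then $h^0(L)\geq 3$ if and only if $L=f^*L_0$ for a double cover $f:C\to C_0$ of a curve of genus $1$. In this case,
\begin{enumerate}
\item[(i)] $L$ is globally generated and $h^0(L)=3$,
\item[(ii)] $M_L$ is stable of rank $2$ and degree $-6$,
\item[(iii)] $h^0(M_L^\vee)=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
A net in $|L|$ defines a map of some degree $m$ onto a plane curve of degree $\delta\geq 2$, with $m\delta\leq 6$. If $m=1$, then $g\leq 10$. If $m\geq 2$, then $m\leq 3$, and the image is not rational since $C\in\M_g^\circ$. The only possibility is a double cover of a nonsingular cubic by a net without base points. Then $L=f^*L_0$.

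Conversely, let $L=f^*L_0$, and write $f_*\cO_C=\cO_{C_0}\oplus\eta^{-1}$ with $\deg\eta=g-1$. Since $\deg L_0=3<g-1$, we have $H^0(L)=H^0(L_0)$. We obtain (i) and $M_L=f^*M_{L_0}$.

The bundle $M_L^\vee$ is globally generated, and $H^0(M_L)=0$. So every quotient line bundle of $M_L^\vee$ is globally generated and nontrivial, hence of degree at least $4$. The slope of $M_L^\vee$ is $3$, which proves (ii).

By (ii), $M_{L_0}^\vee$ is stable of slope $3/2$. Therefore
$$h^0(M_L^\vee)=h^0(M_{L_0}^\vee)+h^0(M_{L_0}^\vee\otimes\eta^{-1})=3+0\,.\qedhere$$
\end{proof}

Let $T$ be the locus $h^0(L)\geq 3$ in the relative Picard scheme of degree $6$ over $\M_g^\circ$. By Lemma \ref{nets}, $T$ is fibred over $\B$ with fibres $\Pic^3(C_0)$. Both $T$ and $\T$ are therefore irreducible. We give them the reduced structure.

\subsection{One-parameter families}

\begin{lemma}\label{dvr}
Let $E$ be a vector bundle of rank $r$ on a smooth projective curve over $\mathbb C[[t]]$, and let $\ev:\cO^r\to E$ be a homomorphism. Suppose that, on the special fibre, $\ev$ has constant rank $r-2$, the kernel $M'$ is stable of degree $-6$, and the cokernel $M$ is semistable of degree $-6$. Then one of the following holds:
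\begin{enumerate}
\item[(a)] $\ev$ has constant rank $r-2$ on the whole family,
\item[(b)] $\ev$ is an isomorphism on the generic fibre, and $M\simeq M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near every point of the special fibre, there are bases in which
$$\ev=\begin{pmatrix}\mathrm{Id}_{r-2}&0\\0&A\end{pmatrix}\,,\qquad A\equiv 0\ \bmod t\,.$$
By properness, these neighborhoods cover the family. The entries of the $2\times2$ matrix $A$ generate the ideal $I$ of minors of size $r-1$. If $I=0$, then (a) holds.

Otherwise, let $j\geq 1$ be the largest integer with $I\subset(t^j)$. The matrices $t^{-j}A \bmod t$ glue to a homomorphism
$$\alpha:M'\to M\,.$$
Indeed, $\alpha$ can be described without bases: lift a local section of $M'$ to a section $x$ of $\cO^r$ with $\ev(x)\in t^jE$, and take the class of $t^{-j}\ev(x)$ in $M$. By the choice of $j$, the map $\alpha$ is not zero. A nonzero map from a stable bundle to a semistable bundle of the same rank and degree is an isomorphism. So $t^{-2j}\det(\ev)$ has no zeros on the special fibre, and hence no zeros at all. Thus (b) holds.
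\end{proof}

\begin{lemma}\label{support}
Let $(C,L,N,M)\in\F$. Then $L\oplus N\oplus M$ lies in $\Z$ if and only if $(C,L,N,M)\in\T$.

If $(C,E)\in\Z\cap\cS$, then the successive quotients of $E$ define a point of $\T$. Moreover, $h^0(E)=r$, and the evaluation map $H^0(E)\otimes\cO_C\to E$ has constant rank $r-2$, with kernel and cokernel isomorphic to $M_L$.
\end{lemma}

\begin{proof}
Scaling the class of the extension $0\to M_L\to\cO_C^3\to L\to0$ degenerates $\cO_C^3$ to $L\oplus M_L$. So the points of $\T$ give points of $\Z$.

Let $(C,E)\in\Z\cap\cS$, with filtration $L\subset E'\subset E$ and quotients $L,N,M$. By semicontinuity, $h^0(E)\geq r$. On the other hand,
$$h^0(L)\leq 3\,,\qquad h^0(N)\leq r-3\,,\qquad h^0(M)=0$$
by Lemma \ref{nets} and \eqref{ss}. Equality must hold throughout. So $(C,L)\in T$, the bundle $N$ is trivial, $h^0(E)=r$, and $H^0(E)=H^0(E')$ surjects onto $H^0(N)$. The evaluation map therefore has image $E'$, kernel $M_L$, and cokernel $M$.

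Choose a family over $\mathbb C[[t]]$ with special fibre $(C,E)$ and trivial bundle on the generic fibre. The global sections form a free module of rank $r$. Its reduction modulo $t$ injects into $H^0(E)$ and hence equals $H^0(E)$. Lemma \ref{dvr} applies to the evaluation map of the family, and we are in case (b). Thus $M\simeq M_L$.
\end{proof}

In particular, $\T\subset\F$ is closed.

\subsection{The divisor of nontrivial bundles}

Let $\cU\subset\V_{g,r}$ be the quasi-compact open substack of bundles over $\M_g^\circ$ whose Harder-Narasimhan polygon lies on or below the polygon of $\cS$. We use the standard description of the strata \cite{AB,Ni}. The stack $\cS$ parameterizes filtered bundles, is smooth over $\F$, and is a closed substack
$$j:\cS\hookrightarrow\cU\,.$$
At a split bundle $E_1\oplus E_2\oplus E_3=L\oplus N\oplus M$, the normal space of $j$ is
\begin{equation}\label{normal}
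\bigoplus_{a<b}H^1\big(C,\Hom(E_a,E_b)\big)\,.
\end{equation}

By Lemma \ref{support}, the closed locus in $\Z$ where $h^0(E)>r$ does not meet $\cS$. We remove it from $\cU$. On the integral stack $\Z\cap\cU$, the sheaf $V=\pi_*\E$ is then locally free of rank $r$ and commutes with base change. Since $\det\E$ is trivial on all fibres, we can write $\det\E=\pi^*\Lambda$. The determinant of $\pi^*V\to\E$ is a section of
$$\Lambda\otimes\det V^\vee$$
which vanishes exactly where $E$ is not trivial. Let $\cD\subset\Z\cap\cU$ be the associated Cartier divisor. The support of $\cD$ contains $\Z\cap\cS$.

\begin{lemma}\label{divisor}
Every irreducible component of $\cD$ which meets $\cS$ is contained in $\cS$.
\end{lemma}

\begin{proof}
Otherwise, there is a map $\mathrm{Spec}\,\mathbb C[[t]]\to\cD$ which sends the closed point, but not the generic point, to $\cS$. By Lemma \ref{support}, we can apply Lemma \ref{dvr} to the pullback of $\pi^*V\to\E$. Case (b) is excluded since the generic point lies in $\cD$. So the kernel and the cokernel are vector bundles, both with special fibre $M_L$.

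Let $M'$ and $M$ be the kernel and the cokernel on the generic fibre. The bundle $M$ is stable of degree $-6$. By Lemma \ref{nets} and semicontinuity, $h^0(M'^\vee)\leq 3$. The inclusion $M'\subset\cO^r$ is given by $r$ sections of $M'^\vee$. After a constant change of basis, the last $r-3$ of these sections vanish. The image of the evaluation map is then
$$(\cO^3/M')\oplus\cO^{r-3}\,,$$
where $\cO^3/M'$ is a line bundle of degree $6$. So the generic fibre has a filtration with quotients $\cO^3/M'$, $\cO^{r-3}$, and $M$. The generic point lies in $\cS$, a contradiction.
\end{proof}

After removing the other components of $\cD$ from $\cU$, we may view $[\cD]$ as a nonzero effective cycle on $\cS$ with support $\Z\cap\cS$.

\subsection{Proof of Theorem \ref{lead}}

The morphism $\varphi$ factors as $j\circ\sigma$ with $\sigma:\F\times\PP^l\to\cS$. By Lemma \ref{support}, the preimages of both $\Z$ and $\cD$ have support $\T\times\PP^l$. Every class in $\CH_*(\T\times\PP^l)$ is a polynomial in $u$ of degree at most $l$ with coefficients in $\CH_*(\T)$. The {\em multiplicity} $\mathsf m\in\mathbb Q[u]/(u^{l+1})$ of the class is the coefficient of $[\T]$; compare \cite[Section 4]{Br}.

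By a dimension count, $\mathsf m(\varphi^![\Z])$ is a multiple of $u^k$ for
$$k=r^2g-\mathrm{codim}(\T,\F)\,,$$
and all other terms of $\varphi^![\Z]$ have lower degree in $u$. We must prove $\mathsf m(\varphi^![\Z])\neq 0$.

On $\T\times\PP^l$, the line bundles $\Lambda$ and $\det V$ have degrees $-1$ and $3$ along $\PP^l$. Since $[\cD]=c_1(\Lambda\otimes\det V^\vee)\cap[\Z]$, we have
\begin{equation}\label{m1}
\mathsf m(\varphi^![\cD])=-4u\cdot\mathsf m(\varphi^![\Z])\,.
\end{equation}
Let $\mathsf N$ be the normal bundle of $j$. Since $[\cD]$ is a cycle on $\cS$, the excess intersection formula gives
$$\varphi^![\cD]=c_{\mathrm{top}}(\sigma^*\mathsf N)\cap\sigma^![\cD]\,.$$
By \eqref{normal}, $\sigma^*\mathsf N$ is a sum of bundles pulled back from $\F$ and twisted by $\cO_{\PP^l}(-1)$ or $\cO_{\PP^l}(-2)$. Hence
\begin{equation}\label{m2}
\mathsf m(\varphi^![\cD])=c'\,u^{\mathrm{rk}\,\mathsf N}\cdot\mathsf m(\sigma^![\cD])\,,\qquad c'\neq0\,.
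\end{equation}
Equations \eqref{m1} and \eqref{m2} are homogeneous of degree $k+1\leq l$. So it suffices to show $\mathsf m(\sigma^![\cD])\neq0$.

We construct a chart of $\cS$. Let $U\to\F$ be a smooth morphism from an affine scheme for which the preimage $U_\T$ of $\T$ is nonempty and irreducible. After shrinking $U$, the curve over $U$ is covered by two affine open sets. On their intersection, choose sections $s_1,\ldots,s_m$, each in one of the sheaves $\Hom(E_b,E_a)$ with $a<b$, whose \v Cech classes span
$$\bigoplus_{a<b}H^1\big(C,\Hom(E_b,E_a)\big)$$
on every fibre. Regluing $E_1\oplus E_2\oplus E_3$ by $1+\sum x_is_i$ defines a morphism
$$\rho:U\times\mathbb A^m\to\cS\,.$$
Let $\mathbb G_m$ act on $E_1,E_2,E_3$ with weights $1,0,-1$. The family is then equivariant for an action on $\mathbb A^m$ with weights $a_i\in\{1,2\}$. By the choice of the $s_i$, the morphism $\rho$ is smooth along $U\times\{0\}$. Since the action contracts $\mathbb A^m$ to the origin, $\rho$ is smooth everywhere.

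By equivariance, we obtain a smooth morphism to $\cS$ from the total space of $\bigoplus_i\cO_{\PP^l}(a_i)$ over $U\times\PP^l$. The restriction to the zero section is the pullback of $\sigma$. So the pullback of $\sigma^![\cD]$ to $U_\T\times\PP^l$ is the equivariant intersection of $\rho^*[\cD]$ with $U\times\{0\}$.

By Lemma \ref{support}, the support of the invariant effective cycle $\rho^*[\cD]$ is contained in $U_\T\times\mathbb A^m$ and contains $U_\T\times\{0\}$. The fibre over the generic point of $U_\T$ is therefore a nonzero invariant effective cycle of pure dimension in $\mathbb A^m$, and $\mathsf m(\sigma^![\cD])$ is its equivariant class. By Gr\"obner degeneration, such a cycle has the same equivariant class as a positive combination of coordinate subspaces \cite[Section 8.5]{MS}. Since all weights $a_i$ are positive, the class is a positive multiple of a power of $u$. \qed

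\section{Stable pairs}\label{sec4}

\subsection{Thaddeus' flips}

Let $\pi:\C^{n+1}\to\C^n$ be the universal curve over $\C^n$. Let $\Lambda$ be a line bundle on $\C^{n+1}$ with tautological first Chern class and even relative degree $2w+2\geq4$. A {\em pair} consists of a rank 2 bundle $P$ on a fibre $C$ with $\det P\simeq\Lambda|_C$ and a nonzero section $s$ of $P$. The pair is $\tau$-stable if every line subbundle $A\subset P$ satisfies
$$\deg A<w+1-\tau\ \text{ if } s\in H^0(A)\,,\qquad \deg A<w+1+\tau\ \text{ otherwise}\,.$$
For $0\leq i\leq w$, let $\X_i\to\C^n$ be the moduli space of $\tau$-stable pairs for $w-i<\tau<w-i+1$. We use the following results of Thaddeus \cite[Sections 1--3]{Th}.

\begin{enumerate}
\item[(i)] $\X_i\to\C^n$ is smooth and proper and carries a universal pair.
\item[(ii)] $\X_0=\PP(R^1\pi_*\Lambda^{-1})$, and the universal bundle is an extension of $\Lambda\otimes\cO(-1)$ by $\cO$.
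\item[(iii)] Let $1\leq i\leq w$. On the $i$th relative symmetric product of $\pi$, with universal divisor $D$, let
$$W^-=\pi_*\big(\Lambda(-D)|_D\big)\,,\qquad W^+=R^1\pi_*\big(\Lambda^{-1}(2D)\big)\,.$$
The blow-up of $\X_{i-1}$ along $\PP(W^-)$ is isomorphic to the blow-up of $\X_i$ along $\PP(W^+)$. The exceptional divisor is the fibre product of $\PP(W^-)$ and $\PP(W^+)$ and has normal bundle $\cO(-1,-1)$.

Let $P^-$ and $P^+$ be the pullbacks of the two universal bundles to the blow-up. Over the exceptional divisor, $P^+$ is an extension of
$$Q=\Lambda(-D)\otimes\cO(0,-1)$$
by $\cO(D)$. The bundle $P^-$ is the kernel of the resulting surjection $P^+\to Q$.
\item[(iv)] Every pair in $\X_w$ has a semistable underlying bundle, and every pair with a stable underlying bundle lies in $\X_w$.
\end{enumerate}

The statements in \cite{Th} are for a single curve and a single $\Lambda$. They extend to families as follows. The construction by Quot schemes and invariant theory commutes with base change in characteristic $0$. The obstruction group of a stable pair vanishes, so $\X_i$ is smooth over the base. The centres $\PP(W^\pm)$ are also smooth over the base, so the blow-ups commute with base change. Finally, the elementary modification in (iii) and the identifications of the normal bundles are defined over the base, and the required isomorphisms can be checked on fibres.

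\subsection{Tautological pushforwards}

On $\X_i\times_{\M_g}\C^m$, let $P_1,\ldots,P_m$ be the pullbacks of the universal bundle via the $m$ points.

\begin{proposition}\label{push}
The pushforward along $\X_i\times_{\M_g}\C^m\to\C^{n+m}$ of every polynomial in the Chern classes of $P_1,\ldots,P_m$ is tautological.
\end{proposition}

\begin{proof}
For $i=0$, the pushforward is a polynomial in the pullbacks of $c_1(\Lambda)$ and the Segre classes of $R^1\pi_*\Lambda^{-1}$. These are tautological by Grothendieck-Riemann-Roch.

We compare $\X_{i-1}$ and $\X_i$ on the common blow-up. Let $\iota$ be the inclusion of the exceptional divisor, and let $\nu$ be the first Chern class of its normal bundle. By (iii),
$$\mathrm{ch}(P^+_a)-\mathrm{ch}(P^-_a)=\iota_*\Big(\mathrm{ch}(Q_a)\,\frac{1-e^{-\nu}}{\nu}\Big)\,,\qquad 1\leq a\leq m\,.$$
The classes $\nu$, $\mathrm{ch}(Q_a)$, and $\iota^*\mathrm{ch}(P_a^\pm)$ are polynomials in the two hyperplane classes and the pullbacks of $[D]$ and $c_1(\Lambda)$. By the projection formula, the values of a polynomial in Chern classes on $P^+$ and on $P^-$ differ by $\iota_*$ of such a polynomial.

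Integration over the two projective bundles replaces the hyperplane classes by Segre classes of $W^\pm$. After pullback along the finite flat map from $\C^{n+i+m}$ which orders the points of $D$, the resulting class is tautological by Grothendieck-Riemann-Roch. Its pushforward to $\C^{n+m}$ is therefore tautological. We conclude by induction on $i$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

\subsection{Overview}

Fix $r\geq3$ and $g\geq 11$. Starting from $\DR_{g,r}$, we will obtain the classes $[\B]$ and $[\Gamma]$ of Section \ref{inputs}, up to classes supported over curves of gonality at most $3$. Every operation which we use is compatible with the cycle class map and preserves tautological classes.

\subsection{A proper family}

Let $s=r-3$, $e=4g-4$, and $n=(s+2)e$. We divide the $n$ points of $\C^n$ into groups which define effective divisors
$$D_L\,,\ \ D_1,\ldots,D_s\,,\ \ D_M\qquad\text{of degrees}\qquad e+6\,,\ \ e,\ldots,e\,,\ \ e-6\,.$$
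On the universal curve over $\C^n$, let
$$L=\omega_\pi^{-2}(D_L)\,,\qquad N_i=\omega_\pi^{-2}(D_i)\,,\qquad \Lambda=\omega_\pi^{2}(D_M)\,.$$
The degrees are $6$, $0$, and $2e-6$. Let $p:\X\to\C^n$ be the last space $\X_w$ of Section \ref{sec4} for $\Lambda$, with universal bundle $P$. Then
$$M=P\otimes\omega_\pi^{-2}$$
is a family of semistable bundles of rank 2 and degree $-6$.

Let $u$ and $v$ be the hyperplane classes of $\PP^l\times\PP^l$. The bundle
$$L(1,0)\ \oplus\ \bigoplus_{i=1}^sN_i(0,i)\ \oplus\ M(-1,0)$$
defines a morphism $\Psi:\X\times\PP^l\times\PP^l\to\V_{g,r}$. Let $h\in\CH^1(\X)$ be the first Chern class of the restriction of $P$ to the first of the $n$ points. With $k$ as in Theorem \ref{lead}, we define
$$\gamma(\alpha)=p_*\Big(h^{6g-13}\cdot \mathrm{Coeff}_{u^kv^{gs(s-1)}}\,\Psi^*\alpha\Big)\in\CH^*(\C^n)$$
for $\alpha\in\CH^*(\V_{g,r})$. The same formula defines $\gamma$ in cohomology.

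\begin{lemma}\label{gtaut}
If $\alpha$ is tautological, then $\gamma(\alpha)$ is tautological.
\end{lemma}

\begin{proof}
The class $h$, and every coefficient of the pullback of a class \eqref{kappa}, is the pushforward from $\X\times_{\M_g}\C^1$ of a polynomial in the Chern classes of $P$ with coefficients in the tautological ring of $\C^{n+1}$. A product of $m$ such classes is the pushforward of a polynomial of the same kind from $\X\times_{\M_g}\C^m$. Proposition \ref{push} applies.
\end{proof}

Let $\Sigma\subset\C^n$ be the closed locus over $\B$ defined by the conditions
$$(C,L)\in T\,,\qquad N_i\simeq\cO_C\,,\qquad \Lambda\simeq L^{-1}\otimes\omega_C^4\,.$$
All the divisors above have degree at least $2g-1$, so their Abel-Jacobi maps are flat and surjective. Hence $\Sigma\to T$ is flat and surjective of pure relative dimension $b$, for some $b$.

\begin{lemma}\label{gDR}
Over $\M_g^\circ$, the class $\gamma(\DR_{g,r})$ is a nonzero multiple of an effective cycle $\mathsf S$ with support $\Sigma$.
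\end{lemma}

\begin{proof}
Over $\M_g^\circ$, the morphism $\Psi$ factors through $\varphi$. By Theorem \ref{lead}, the coefficient of $u^k$ in $\Psi^*\DR_{g,r}$ is the pullback of $c\,[\T]$. The class $[\T]$ is the product of the class of the condition on $(L,M)$ and the class of the locus $\Z^\circ_{g,s}$ where $N$ is trivial.

Consider first the universal case in which $N_1,\ldots,N_s$ vary in the fibre power of the Picard stack. The bundle $N=\bigoplus_i N_i(0,i)$ is trivial, in families, exactly where every $N_i$ is trivial. The latter locus is regularly embedded of codimension $gs$. By Section \ref{basics}, the excess bundle is
$$\bigoplus_{i\neq i'}\mathbb E^\vee\otimes\pi_*(N_i\otimes N_{i'}^{-1})\otimes\cO(0,i-i')\,.$$
The coefficient of $v^{gs(s-1)}$ in its top Chern class is $\prod_{i\neq i'}(i-i')^g\neq0$.

The morphism from $\X$ to the stack of tuples $(C,L,N_1,\ldots,N_s,M)$ is flat. Indeed, the Abel-Jacobi maps are flat, and the choice of a section of $P$ is unobstructed since $P$ is semistable of slope $4g-7>2g-2$. So the coefficient of $u^kv^{gs(s-1)}$ is a nonzero multiple of an effective cycle on $\X$ with support
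$$\big\{\,(C,L)\in T\,,\ \ N_i\simeq\cO_C\,,\ \ M\simeq M_L\,\big\}\,.$$
Since $M_L$ is stable, the support maps onto $\Sigma$ with fibres
$$\PP H^0(M_L\otimes\omega_C^2)\simeq\PP^{6g-13}\,.$$
On these fibres, $h$ is twice the hyperplane class. The Lemma follows.
\end{proof}

\subsection{The bielliptic locus}

Let $q:\C^n\to\M_g$ be the projection, and let $H=K_1+\cdots+K_n$. The class $H$ is ample on the fibres of $q$. The cycle $\mathsf S$ has relative dimension $b+1$ over $\B$, so
\begin{equation}\label{B}
q_*\big(H^{b+1}\cdot\mathsf S\big)=c_0\,[\B]\,,\qquad c_0>0\,.
\end{equation}

\subsection{Conjugate points}

For odd $g$, we must also recover the bielliptic involution. We use the variation of $L$ in $\Pic^3(C_0)$.

Let $\C^2_\B$ be the restriction of $\C^2$ to $\B$, with projections $\mathrm{pr}_1,\mathrm{pr}_2$ to the universal curve and diagonal $\Delta$. The operators
$$e_1(x)=\frac{\mathrm{pr}_1^*\mathrm{pr}_{1*}(K_2\,x)}{2g-2}\,,\qquad e_2(x)=\frac{\mathrm{pr}_2^*\mathrm{pr}_{2*}(K_1\,x)}{2g-2}$$
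are commuting idempotents. The idempotent
$$\Pi=(1-e_1)(1-e_2)$$
annihilates all classes pulled back from either factor. The same formulas define $\Pi$ on $\C^2$, where $\Pi$ preserves tautological classes. Moreover, $\Pi$ commutes with the pushforward from $\C^2_\B$ to $\C^2$.

On $\C^{n+2}$, let $\zeta_1$ and $\zeta_2$ be the first Chern classes of $L$ at the two additional points. We write $q$ also for the projection $\C^{n+2}\to\C^2$, and define
$$\Xi=q_*\big(H^b\,\zeta_1\zeta_2\cdot\mathsf S\big)\in\CH^1(\C^2_\B)\,.$$

\begin{lemma}\label{conj}
There is a rational number $c_1>0$ such that
$$[\Gamma]=\frac1{c_1}\,\Pi(\Xi)-[\Delta]+\frac{K_1+K_2}{g-1}-\frac{\kappa_1}{2(g-1)^2}\ \in\CH^1(\C^2_\B)\,.$$
\end{lemma}

\begin{proof}
Let $f:C\to C_0$ be the geometric generic point of $\B$. On $C^n$, the class $H^b\cdot\mathsf S$ is represented by an effective 1-cycle in $\Sigma$. Since $H$ is ample, the 1-cycle has positive degree $c_1$ over $\Pic^3(C_0)$.

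Let $R$ be the normalization of a component of the 1-cycle. After choosing an origin in $C_0$, we obtain a map $\phi:R\to\Pic^3(C_0)\simeq C_0$. Up to classes pulled back from $R$ and from $C$, the class $c_1(L)$ on $R\times C$ is the pullback of the graph of $\phi$. The pushforward of $\zeta_1\zeta_2$ from $R\times C\times C$ is therefore
$$\deg(\phi)\,(f\times f)^*[\Delta_{C_0}]=\deg(\phi)\,\big([\Delta]+[\Gamma]\big)\,,$$
up to classes pulled back from the two factors of $C\times C$.

Let $x=\Xi-c_1([\Delta]+[\Gamma])$. We have shown that $\Pi(x)$ vanishes on the geometric generic fibre. So the $\mathbb Q$-divisor class $\Pi(x)$ is pulled back from $\B$, and $\Pi(x)=\Pi^2(x)=0$. Finally, $K_1=K_2$ on $\Gamma$, so
$$\Pi[\Gamma]=[\Gamma]-\frac{K_1+K_2}{2g-2}+\frac{\kappa_1}{(2g-2)^2}\,.$$
The same formula holds for $\Delta$, and the Lemma follows.
\end{proof}

\subsection{Conclusion of the proof}

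Suppose the cohomology class of $\DR_{g,r}$ is tautological. By Lemmas \ref{gtaut} and \ref{gDR}, a multiple $\gamma\in\CH^*(\C^n)$ of $\gamma(\DR_{g,r})$ has tautological cohomology class and restricts to $\mathsf S$ over $\M_g^\circ$. The Chow classes
\begin{align*}
\beta&=\frac1{c_0}\,q_*\big(H^{b+1}\gamma\big)\ \in\CH^*(\M_g)\,,\\
\beta'&=\frac1{c_1}\,\Pi\, q_*\big(H^b\zeta_1\zeta_2\,\gamma\big)-\Big([\Delta]-\frac{K_1+K_2}{g-1}+\frac{\kappa_1}{2(g-1)^2}\Big)\beta\ \in\CH^*(\C^2)
\end{align*}
then also have tautological cohomology classes. By \eqref{B} and Lemma \ref{conj}, the differences
$$[\B]-\beta\qquad\text{and}\qquad[\Gamma]-\beta'$$
vanish in Chow over $\M_g^\circ$. By excision, they are supported over the curves of gonality at most $3$. By (B) of Section \ref{inputs}, they are tautological on $\M_g$ and $\M_{g,2}$ respectively.

Hence both $[\B]\in H^*(\M_g)$ and $[\Gamma]\in H^*(\M_{g,2})$ are tautological. For $g=11$, $g=12$, and $g\geq15$, we obtain a contradiction with (A) of Section \ref{inputs}. \qed

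\end{document}
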